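\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\e{\varepsilon}
\def\n{\nabla}
\def\D{\mathsf D}
\def\cS{\mathcal S}
\def\cG{\mathcal G}
\def\cR{\mathcal R}
\def\ov{\overline}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Optimal stability in Caffarelli's log-concave perturbation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives the sharp form of the stability estimate of De Philippis and Figalli for Caffarelli's contraction theorem. If $k$ eigenvalues of the differential of the Brenier map from the Gaussian to a $1$-log-concave measure on $\R^n$ are $\e$-close to $1$ on average, then the measure is within $W_2$-distance $Ck^{1/3}n^{1/6}\sqrt\e$ of one with a $k$-dimensional Gaussian factor. The constant has the optimal order for all $k$ and $n$, and the power of $\e$ is optimal whenever $k<n$, even for the distance $W_1$. As an application we answer two questions of Courtade and Fathi on the stability of the Poincar\'e constant.
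\end{abstract}

\maketitle

\section{Introduction}

Write $\gamma=\gamma_n$ for the standard Gaussian measure on $\R^n$. A probability measure $\mu=e^{-V}dx$, with $V:\R^n\to\R\cup\{+\infty\}$, is \emph{$1$-log-concave} if $V-|x|^2/2$ is convex. Brenier's theorem \cite{Br} provides a convex function $\varphi$ whose gradient $T=\n\varphi$, the \emph{Brenier map}, pushes $\gamma$ forward to $\mu$. Our starting point is the following result \cite{Caf}.

\begin{theorem}[Caffarelli]\label{thm:caf}
If $\mu$ is $1$-log-concave, then $0\le D^2\varphi\le \Id$ almost everywhere.
\end{theorem}

De Philippis and Figalli \cite{DPF} studied what happens when this bound is almost attained. Denote by $\lambda_1\le\lambda_2\le\dots$ the eigenvalues of a symmetric matrix. For a subspace $E\subset\R^n$ and $p\in E$, let $\gamma_{p,E}$ be the Gaussian measure on $E$ with mean $p$ and identity covariance. Let $\cG_k$ be the set of all products $\gamma_{p,E}\otimes\nu'$, where $\dim E=k$ and $\nu'$ is a probability measure on $E^\perp$. It is proved in \cite[Theorem 1.3]{DPF} that if
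\begin{equation}\label{eq:hyp}
\int\lambda_{n-k+1}(D^2\varphi)\,d\gamma\ge1-\e ,
\end{equation}
then some $\nu\in\cG_k$ satisfies
\begin{equation}\label{eq:old}
W_1(\mu,\nu)\le C(n,\alpha)\,|\log\e|^{-\alpha}\qquad\text{for all }\alpha<1/4 .
\end{equation}
Here $W_q$ is the $q$-Wasserstein distance. The authors did not expect \eqref{eq:old} to be sharp, and they observed that the rate is linear in $\e$ when $n=1$. As far as we know, \eqref{eq:old} has not been improved for general $k$ and $n$. The difficulty is that the eigenvectors in \eqref{eq:hyp} may move with the point, so the assumption does not single out a subspace $E$.

This leaves two questions:
\begin{itemize}
\item[-] \emph{Rate}: Which function of $\e$ should appear in \eqref{eq:old}?
\item[-] \emph{Dimension}: How does the constant depend on $n$ and $k$?
\end{itemize}
Our two main results answer both. Unless stated otherwise, $C$ and $c$ are positive universal constants.

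\begin{theorem}[Stability]\label{thm:stab}
Let $\mu$ be a $1$-log-concave measure on $\R^n$, let $1\le k\le n$, and assume \eqref{eq:hyp}. Then there is $\nu=\gamma_{p,E}\otimes\mu'\in\cG_k$, where $\mu'$ is the marginal of $\mu$ on $E^\perp$, such that
\begin{equation}\label{eq:main}
W_1(\mu,\nu)\le W_2(\mu,\nu)\le C\,k^{1/3}n^{1/6}\sqrt\e .
\end{equation}
The same conclusion holds under the weaker assumption
\begin{equation}\label{eq:harm}
\int\frac{d\gamma}{1-\lambda_{n-k+1}(D^2\varphi)}\ge\frac1\e .
\end{equation}
\end{theorem}

The marginal $\mu'$ is again $1$-log-concave by \cite[Theorem 4.3]{BL}, so $\nu$ has the form required in \cite{DPF}. Because of \eqref{eq:harm}, it is enough to know that $\lambda_{n-k+1}(D^2\varphi)\ge1-\e$ on a set of Gaussian measure $\delta$; the bound then holds with $\e/\delta$ in place of $\e$.

\begin{theorem}[Optimality]\label{thm:opt}
Let $1\le k<n$. For every sufficiently small $\e>0$ (depending on $n$) there is a $1$-log-concave measure $\mu$ on $\R^n$ that satisfies \eqref{eq:hyp} and
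\[
W_1(\mu,\nu)\ge c\,\min\big\{k^{1/3}n^{1/6},\,n-k\big\}\,\sqrt\e\qquad\text{for all }\nu\in\cG_k .
\]
\end{theorem}

\begin{remark}
For \emph{all} $1\le k\le n$, the best constant in front of $\sqrt\e$ in \eqref{eq:main} is comparable to $k^{1/3}n^{1/6}$, both for $W_1$ and for $W_2$. For $k\le n/2$ this follows from the two theorems. For $k>n/2$ take $\mu=N(0,\Id/4)$, for which $\e=1/2$ and $W_1(\mu,\nu)\ge c\sqrt k$ on $\cG_k$. When $k\le n-\sqrt n$, Theorem \ref{thm:opt} shows that this order persists as $\e\to0$. In the remaining range we do not determine the order of the limiting constant.
\end{remark}

\begin{remark}
The restriction $k<n$ in Theorem \ref{thm:opt} is needed. If $k=n$, $p=\int T\,d\gamma$, and $X,Z$ are independent with law $\gamma$, Pisier's inequality \cite[Theorem 2.2]{Pi} gives
\[
\E|T(X)-X-p|\le\frac\pi2\,\E\big|(\Id-D^2\varphi(X))Z\big|\le\frac\pi2\sqrt n\,\e .
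\]
Thus the linear rate in $W_1$ found in \cite{DPF} for $n=1$ holds exactly when $k=n$.
\end{remark}

The estimate \eqref{eq:old} was applied in \cite{DPF} to measures that almost saturate the Poincar\'e inequality, whose equality case is due to Cheng and Zhou \cite{CZ}. For that problem Courtade and Fathi \cite{CF} obtained the much better bound $W_1\le Ck^{3/2}\sqrt\e$ by Stein's method (see \cite{BF} for related results on metric measure spaces). They left open whether a $W_2$ estimate holds when $k<n$, and whether the rate is $\sqrt\e$ or $\e$. We settle both points.

\begin{theorem}\label{thm:poin}
Let $\mu$ be $1$-log-concave on $\R^n$, and let $u_1,\dots,u_k\in W^{1,2}(\mu)$, $k\le n$, satisfy
\[
\int u_i\,d\mu=0,\quad\int u_i^2\,d\mu=1,\quad\int|\n u_i|^2\,d\mu\le1+\e,\quad\int\n u_i\cdot\n u_j\,d\mu=0\quad(i\ne j).
\]
Then $W_2(\mu,\nu)\le8\sqrt{k\e}$ for some $\nu=\gamma_{p,E}\otimes\mu'\in\cG_k$, with $\mu'$ the marginal of $\mu$. Conversely, if $k<n$, then for all small $\e$ there are $\mu$ and $u_i$ as above with $W_1(\mu,\nu)\ge c\min\{\sqrt k,\,n-k\}\sqrt\e$ for all $\nu\in\cG_k$.
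\end{theorem}

We end the introduction with a word on the method and its sources. The proof in \cite{DPF} uses only the convexity of $|x|^2/2-\varphi$ and the bound on its Hessian. We use the Monge--Amp\`ere equation as well. Differentiating it twice, as in \cite{Caf}, shows that $\Id-D^2\varphi$ is a matrix-valued supersolution for the diffusion operator of the metric $D^2\varphi$. The curvature of this metric was computed by Kolesnikov \cite{Ko}, and it was used by Klartag and Kolesnikov \cite{KK} to prove concentration of the eigenvalues of $D^2\varphi$. Curvature conditions have been applied to matrix-valued functions by Huang and Tropp \cite{HT}. Our main estimate can be read as a weak Harnack inequality for such supersolutions that also controls the eigenvectors; for local weak Harnack inequalities for eigenvalues of Hessians, see Sz\'ekelyhidi and Weinkove \cite{SW}. The power of $n$ comes from a harmonic measure: seen from the point $1$, the slit $[2,\infty)$ has harmonic measure $1/3$ in the slit right half-plane. The same number governs the examples.

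\section{Proof of Theorem \ref{thm:stab}}

We write $\ov F=\int F\,d\gamma$, $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, $\|\cdot\|$ for the norm of $L^2(\gamma)$, and $H^1=W^{1,2}(\gamma)$. Integrals with no measure indicated are taken against $\gamma$. For a symmetric matrix $X$ we put $X[v]=Xv\cdot v$, and we denote by $X_E$ the restriction of this quadratic form to a subspace $E$. The orthogonal projection onto $E$ is $\pi_E$. Set
\[
A=D^2\varphi,\qquad B=\Id-A,\qquad M=\int B^2 .
\]
The first lemma reduces the theorem to an estimate on the eigenvalues of $M$.

\begin{lemma}\label{lem:coupling}
Let $E$ be a subspace, $p=\pi_E\ov T$, and let $\mu'$ be the marginal of $\mu$ on $E^\perp$. Then $W_2^2(\mu,\gamma_{p,E}\otimes\mu')\le3\tr M_E$.
\end{lemma}

\begin{proof}
Write $T=(T_1,T_2)$ according to $\R^n=E\oplus E^\perp$. Let $X=(X_1,X_2)$ have law $\gamma$ and let $X_1'$ be an independent copy of $X_1$. Then $(X_1+p,\,T_2(X_1',X_2))$ has law $\gamma_{p,E}\otimes\mu'$. The Gaussian Poincar\'e inequality, first in all the variables and then in those of $E$, gives
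\[
\E|T_1(X)-X_1-p|^2\le\|\pi_EB\|^2,\qquad
\E|T_2(X_1,X_2)-T_2(X_1',X_2)|^2\le2\|\pi_{E^\perp}B\pi_E\|^2 .
\]
Both squared norms are at most $\tr M_E$.
\end{proof}

Until the final step of the proof we assume that $\mu$ is \emph{regular}, meaning that $V$ is smooth and $D^2V$ is bounded. Caffarelli's theorem, applied also to $T^{-1}$, then shows that $A$ is uniformly positive definite, and $\varphi$ is smooth by the regularity theory for the Monge--Amp\`ere equation (see \cite{Caf,KK}). Define
\[
Lu=\tr(A^{-1}D^2u)-\n V(T)\cdot\n u,\qquad \D u=(\D_\alpha u)_{\alpha\le n}=A^{-1/2}\n u .
\]
Then $\int uLv=-\int\D u\cdot\D v$ for test functions. For a matrix-valued $Y$ and a vector-valued $z$ we set
\[
\Gamma(Y)=\sum_\alpha(\D_\alpha Y)^t\,\D_\alpha Y,\qquad X[\D z]=\sum_\alpha X[\D_\alpha z].
\]
Let $P_t=e^{tL}$, acting entrywise on vectors and matrices. Since $|\D u|\ge|\n u|$, the operator $-L$ has spectral gap at least $1$. By \cite{Ko} (see also \cite[Section 3]{KK}), the Bakry--\'Emery Ricci tensor of the complete weighted manifold $(\R^n,A,\gamma)$ is bounded below by
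\[
\tfrac12\big(\Id+A\,D^2V(T)A\big)\ge\tfrac12(\Id+A^2)\ge A .
\]
Hence the condition $CD(1,\infty)$ holds, and with it the reverse Poincar\'e inequality \cite[Theorem 4.7.2]{BGL}:
\begin{equation}\label{eq:revP}
|\D P_tu|^2\le\frac{P_t(u^2)}{e^{2t}-1}\qquad\text{for bounded }u\text{ and }t>0 .
\end{equation}

Differentiating the equation $\log\det A=V(T)-|x|^2/2+\mathrm{const}$ twice gives $LA=Q+A\,D^2V(T)A-\Id$, where $Q_{ij}=\tr(A^{-1}\partial_iA\,A^{-1}\partial_jA)$. Equivalently,
\begin{equation}\label{eq:identity}
(2-L)B=B^2+Q+A\big(D^2V(T)-\Id\big)A .
\end{equation}
Since $A^{-1}\ge\Id$ and third derivatives are symmetric, $Q[e]\ge\tr(\partial_eA\,A^{-1}\partial_eA)=\Gamma(B)[e]$ for every vector $e$. Therefore
\begin{equation}\label{eq:super}
(2-L)B\ge B^2+\Gamma(B).
\end{equation}
This leads us to consider the class $\cS_d$ of smooth maps $U$ from $\R^n$ to the symmetric $d\times d$ matrices such that $(2-L)U\ge0$ and $\delta\Id\le U\le\delta^{-1}\Id$ for some $\delta>0$. No estimate will depend on $\delta$. For $U\in\cS_d$ and $\eta,\Lambda>0$ we write
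\[
K=U^{-1},\qquad K_\eta=(U+\eta)^{-1},\qquad U_\Lambda=\Lambda U(\Lambda+U)^{-1}.
\]

\begin{lemma}\label{lem:basic}
Let $U\in\cS_d$ and $S=(2-L)U$.
\begin{itemize}
\item[(i)] $U\in H^1$, $S\in L^1$, and $U=\int_0^\infty e^{-2t}P_tS\,dt$. In particular $\ov S=2\ov U$ and $P_tU\le e^{2t}U$.
\item[(ii)] If $J$ is a constant injective $d\times d'$ matrix, then $J^tUJ$ and $(J^tKJ)^{-1}$ belong to $\cS_{d'}$.
\item[(iii)] $\eta\int\Gamma(K_\eta)\le\int K_\eta$ and $\|\D(K^2)\|^2\le\frac83\int\tr K^4$.
\item[(iv)] $(2-L)U_\Lambda\ge\frac2\Lambda\big(U_\Lambda^2+\Gamma(U_\Lambda)\big)$. In particular $U_\Lambda\in\cS_d$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $u=U[e]$ and $b=\sup u$, and take cutoff functions $\chi\uparrow1$ with $\|\D\chi\|\to0$. Testing $2u-Lu\ge0$ with $\chi^2(b-u)$ gives $\|\chi\D u\|^2\le2b^2+2b\|\chi\D u\|\|\D\chi\|$, so $u\in H^1$. Testing with $\chi$ then gives $S[e]\in L^1$. By the same cutoff, we may integrate $LU$ by parts against any bounded function in $H^1$. Choosing the function $\int_0^\infty e^{-2t}P_tw\,dt$, with $w$ bounded, gives the formula for $U$.

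(ii) The first claim is clear. For the second, $(J^tKJ)^{-1}[z]=\min\{U[v]:J^tv=z\}$. At each point this function is touched from above by one of the supersolutions $U[v]$, so it is a supersolution.

(iii) Differentiating the inverse twice gives
\[
(2+L)K=KSK+2\sum_\alpha\D_\alpha K\,U\,\D_\alpha K\ge0 .
\]
The right side is integrable, so we may again integrate by parts. Applied to $U+\eta$, the formula yields
\begin{equation}\label{eq:Keta}
(2+L)K_\eta\ge2\eta K_\eta^2+2\eta\,\Gamma(K_\eta),
\end{equation}
and the first claim follows by integration. Testing $(2+L)K\ge0$ with $K^3$ gives $\int\sum_\alpha\tr(\D_\alpha(K^3)\D_\alpha K)\le2\int\tr K^4$. At a point, choose a basis in which $K=\diag(k_i)$. The integrand on the left is
\[
\sum_{i,j}(k_i^2+k_ik_j+k_j^2)|\D K_{ij}|^2\ge\frac34\sum_{i,j}(k_i+k_j)^2|\D K_{ij}|^2=\frac34|\D(K^2)|^2 .
\]

(iv) Insert $U_\Lambda=\Lambda-\Lambda^2K_\Lambda$ in \eqref{eq:Keta}.
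\end{proof}

Next we prove two Poincar\'e inequalities with a matrix weight. Their constants depend neither on $n$ nor on the size of the matrices.

\begin{lemma}\label{lem:hardy}
Let $\rho$ be a map with values in the symmetric $d\times d$ matrices, with $\delta\Id\le\rho\le\Id$ for some $\delta>0$ and $\ov\rho\ge\beta\Id$. Set $\rho_t=P_t\rho$. There is $C_\beta$, depending only on $\beta>0$, such that every bounded $z\in H^1(\R^n;\R^d)$ satisfies
\begin{align}
\|z\|^2&\le C_\beta\Big(\int\rho_t[z]+e^{-2t}\|\D z\|^2\Big)\qquad\text{for all }t\ge0,\label{eq:mix}\\
\|z\|^2&\le C_\beta\int_0^\infty e^{-2t}\int\big(\rho_t[z]+\rho_t[\D z]\big)\,d\gamma\,dt .\label{eq:hardy}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{eq:revP} to the components of $\rho v$, for constant vectors $v$. Since $\rho^2\le\rho$, we get
\begin{equation}\label{eq:Grho}
\Gamma(\rho_t)\le(e^{2t}-1)^{-1}\rho_t .
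\end{equation}
Consequently
\[
\Big|\frac d{dt}\int\rho_t[z]\Big|=2\Big|\int\sum_\alpha\D_\alpha z\cdot(\D_\alpha\rho_t)z\Big|\le\frac{2\|z\|\|\D z\|}{\sqrt{e^{2t}-1}} .
\]
Integrating from $t$ to $\infty$ gives $\int\rho_t[z]\ge\beta\|z\|^2-\pi e^{-t}\|z\|\|\D z\|$, and \eqref{eq:mix} follows.

For \eqref{eq:hardy}, let $t_0\ge1$ be chosen below, and set $\eta_0=e^{-2t_0}$ and $\Omega=\int_{t_0}^\infty2e^{-2t}\rho_t\,dt$. By \eqref{eq:Grho} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:GOm}
\Gamma(\Omega)\le\Big(\int_{t_0}^\infty\frac{2e^{-2t}}{e^{2t}-1}\,dt\Big)\Omega\le\eta_0^2\,\Omega .
\end{equation}
Multiply \eqref{eq:mix} by $2e^{-2t}$ and integrate over $\{e^{-2t}\le\eta\}$. For all bounded $w\in H^1$ and $0<\eta\le\eta_0$ we obtain
\begin{equation}\label{eq:uncert}
\|w\|^2\le C_1\Big(\frac1\eta\int\Omega[w]+\eta\|\D w\|^2\Big),
\end{equation}
where $C_1$ is the constant in \eqref{eq:mix}. We apply this to the pieces of $z$ in a spectral decomposition of $\Omega$. Put
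\[
\kappa=8C_1,\qquad X=\kappa\Omega/\eta,\qquad R=(\Id+X)^{-1},\qquad G=R-R^2=X(\Id+X)^{-2}.
\]
We have $\D G=-R(\D X)R+R(\D X)R^2+R^2(\D X)R$, and $\Gamma(X)\le(\kappa\eta_0^2/\eta)X$ by \eqref{eq:GOm}. Since $R\le\Id$ and $R^2XR^2\le RXR=G$, this gives $\Gamma(G)\le9(\kappa\eta_0^2/\eta)G$. So \eqref{eq:uncert} with $w=Gz$ yields
\[
\int G^2[z]\le C_1\int\Big(\frac1\kappa(XG^2)[z]+2\eta\,G^2[\D z]+18\kappa\eta_0^2\,G[z]\Big)\qquad(0<\eta\le\eta_0).
\]
By the spectral theorem, the integrals of $G^2$, $XG^2$, $\eta G^2$, $G$ over $(0,\infty)$ against $d\eta/\eta$ are $\frac16\Id$, $\frac13\Id$, $\frac\kappa3\Omega$, $\Id$, respectively. Also, $G^2\le X$ gives $\int_{\eta_0}^\infty G^2\,d\eta/\eta\le\kappa\Omega/\eta_0$. Hence
\[
\frac16\|z\|^2\le\frac\kappa{\eta_0}\int\Omega[z]+\frac{2C_1\kappa}3\int\Omega[\D z]+\Big(\frac1{24}+18C_1\kappa\eta_0^2\Big)\|z\|^2 .
\]
It remains to choose $t_0$ so that $18C_1\kappa\eta_0^2\le1/24$.
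\end{proof}

By Lemma \ref{lem:basic}(ii), we can always replace $U$ with $\ov K^{1/2}U\ov K^{1/2}$ and thereby arrange that $\ov K=\Id$. We then say that $U$ is \emph{normalized}.

\begin{lemma}\label{lem:neg}
If $U\in\cS_d$ is normalized, then $\int(\Id+U)^{-1}\ge c\Id$ and $\int\tr K^4\le Cd$.
\end{lemma}

\begin{proof}
Let $F=U(\Id+U)^{-1}=(\Id+K)^{-1}$. The operator convexity of the inverse gives $\ov F\ge\frac12\Id$. Moreover $P_tF\le P_tU\le e^{2t}U$. So \eqref{eq:mix}, with $\rho=F$ and $\tau=e^{-2t}$, gives
\begin{equation}\label{eq:unc2}
\|z\|^2\le C\Big(\frac1\tau\int U[z]+\tau\|\D z\|^2\Big)\qquad(0<\tau\le1).
\end{equation}
Fix a unit vector $e$, and set $h(\eta)=\int K_\eta[e]$ and $z=K_\eta e$. Then $\|z\|^2=-h'$ and $\int U[z]\le h$, while $\|\D z\|^2\le h/\eta$ by Lemma \ref{lem:basic}(iii). Choosing $\tau=\sqrt\eta$ we find $-h'\le C\eta^{-1/2}h$ on $(0,1]$. Thus $h(1)\ge c\,h(0)=c$, which is the first claim.

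Now apply \eqref{eq:unc2} to the columns of $K^2$ and add. By Lemma \ref{lem:basic}(iii),
\[
\int\tr K^4\le\frac C\tau\int\tr K^3+C\tau\int\tr K^4 .
\]
Take $\tau$ small and use H\"older's inequality $\int\tr K^3\le d^{1/4}(\int\tr K^4)^{3/4}$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $U\in\cS_d$, and let $Y\in H^1$ be a bounded matrix with $d$ columns such that
\begin{equation}\label{eq:UY}
(2-L)U\ge Y^tY+\Gamma(Y).
\end{equation}
Then $\tr\big(\ov K\,\ov{Y^tY}\big)\le Cd$.
\end{lemma}

\begin{proof}
We may assume that $U$ is normalized, replacing $Y$ with $Y\ov K^{1/2}$. By Lemma \ref{lem:neg} we can apply \eqref{eq:hardy}, with $\rho=(\Id+U)^{-1}$, to each row of $Y$. Adding and using Lemma \ref{lem:basic}(i), we get
\[
\|Y\|^2\le C\int_0^\infty e^{-2t}\int\tr\Big(\rho_t\big(Y^tY+\Gamma(Y)\big)\Big)\,d\gamma\,dt\le C\int\tr(\rho U)\le Cd .\qedhere
\]
\end{proof}

Lemma \ref{lem:trace} bounds the average of the eigenvalues of $\ov K\,\ov{Y^tY}$. To bound the largest ones we use the following explicit form of the classical two-constants theorem.

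\begin{lemma}\label{lem:two}
Let $g(t)=a+\int e^{-\theta t}\,d\sigma(\theta)$, where $a\in\R$ and $\sigma$ is a signed measure on $[1,\infty)$ with total variation $|\sigma|<\infty$. For every $\Lambda\ge1$,
\[
|a|\le2\Lambda^{1/6}\Big(\int_0^\infty e^{-2t}g(t)^2\,dt\Big)^{1/2}+2\Lambda^{-1/3}|\sigma| .
\]
\end{lemma}

\begin{proof}
Write $\Lambda=e^{2\tau}$ and consider
\[
\Phi(\zeta)=\frac2{1+\zeta}\,\frac{\cosh\big(\frac{2\tau}\pi\arccos\frac\zeta2\big)}{\cosh(2\tau/3)} .
\]
On the two sides of $[2,\infty)$ the values of $\arccos(\zeta/2)$ are imaginary and opposite. Hence $\Phi$ is analytic in the whole half-plane $\operatorname{Re}\zeta>0$, and $|\Phi|\le2\Lambda^{-1/3}$ on $[2,\infty)$. Also $\Phi(1)=1$. In this half-plane $0\le\operatorname{Re}\arccos(\zeta/2)\le\pi/2$, so $|\Phi(\zeta)|\le2\Lambda^{1/6}/|1+\zeta|$. By the Paley--Wiener theorem, $\Phi(\zeta)=\int_0^\infty e^{-\zeta t}\phi(t)\,dt$ with $\int_0^\infty|\phi|^2dt\le2\Lambda^{1/3}$. The claim follows from the identity
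\[
\int_0^\infty\phi(t)e^{-t}g(t)\,dt=a+\int\Phi(1+\theta)\,d\sigma(\theta).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:trunc}
If $U\in\cS_d$ is normalized and $\Lambda\ge1$, then $\int U_\Lambda\le C\Lambda^{1/3}\Id$.
\end{lemma}

\begin{proof}
Fix a unit vector $e$, and set $a=\int U_\Lambda[e]$, $\rho=(\Id+U)^{-1}$, and $v=\rho\,\ov\rho^{\,-1}e$. Then $\ov v=e$. By Lemma \ref{lem:neg}, $|v|\le C$ and $U_\Lambda[v]\le U[v]\le C$ everywhere. Define
\[
g(t)=\int P_tv\cdot U_\Lambda e\,d\gamma .
\]
By the spectral theorem and the spectral gap, $g$ has the form of Lemma \ref{lem:two}, with
\[
|\sigma|\le\|v\|\,\|U_\Lambda e\|\le C\sqrt{\Lambda a}.
\]
Let $S=(2-L)U_\Lambda\ge0$ and $g_S(t)=\int P_tv\cdot Se\,d\gamma$. Since $\ov S[e]=2a$ and $P_tv\otimes P_tv\le P_t(v\otimes v)$, the Cauchy--Schwarz inequality gives $g_S(t)^2\le2a\int\tr\big(P_t(v\otimes v)S\big)$. By Lemma \ref{lem:basic}(i),
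\[
\int_0^\infty e^{-2t}g_S(t)^2\,dt\le2a\int U_\Lambda[v]\le Ca,\qquad
e^{-t}g(t)=\int_0^\infty e^{-s}\,e^{-(t+s)}g_S(t+s)\,ds .
\]
Minkowski's inequality now gives $\int_0^\infty e^{-2t}g^2dt\le Ca$. Lemma \ref{lem:two} yields $a\le C\Lambda^{1/6}\sqrt a$.
\end{proof}

\begin{proposition}\label{prop:decay}
Let $U$ and $Y$ be as in Lemma \ref{lem:trace}, and let $\sigma_1\ge\dots\ge\sigma_d$ be the eigenvalues of $\ov K^{1/2}\,\ov{Y^tY}\,\ov K^{1/2}$. Then $\sigma_j\le C(d/j)^{1/3}$ for all $j$.
\end{proposition}

\begin{proof}
Again we assume that $U$ is normalized. Let $\mathcal N(x)$ be the number of eigenvalues of $U(x)$ that exceed $\Lambda$. By Lemma \ref{lem:basic}(iv), the pair $\big(U_\Lambda,\sqrt{2/\Lambda}\,U_\Lambda\big)$ satisfies \eqref{eq:UY}, and $\int U_\Lambda^{-1}=(1+1/\Lambda)\Id$. So Lemma \ref{lem:trace} gives $\int\tr U_\Lambda^2\le C\Lambda d$. Since $\tr U_\Lambda^2\ge\mathcal N\Lambda^2/4$, we deduce that $\int\mathcal N\le C_2d/\Lambda$ for a universal $C_2\ge1$.

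Fix $j$, take $\Lambda=8C_2d/j$, and let $E$ be spanned by eigenvectors of $\ov{Y^tY}$ for $\sigma_1,\dots,\sigma_j$. By Markov's inequality and Lemma \ref{lem:trunc}, on a set of measure at least $1/2$ we have both
\[
\mathcal N(x)<j/2\qquad\text{and}\qquad\tr\,(U_\Lambda(x))_E\le Cj\Lambda^{1/3}.
\]
At such a point, let $E'$ be the intersection of $E$ with the span of the eigenvectors of $U(x)$ whose eigenvalues are at most $\Lambda$. Then $\dim E'>j/2$ and $U_{E'}\le2(U_\Lambda)_{E'}$. By interlacing and the inequality between the arithmetic and harmonic means,
\[
\tr\big((U_E)^{-1}\big)\ge\tr\big((U_{E'})^{-1}\big)\ge\frac{(\dim E')^2}{\tr U_{E'}}\ge cj\Lambda^{-1/3}.
\]
Finally, the pair $(U_E,Y|_E)$ satisfies \eqref{eq:UY}, so Lemma \ref{lem:trace} gives $\sigma_j\int\tr\big((U_E)^{-1}\big)\le Cj$. Hence $\sigma_j\le C\Lambda^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
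We claim that for every $1$-log-concave $\mu$ and every $\delta>0$,
\begin{equation}\label{eq:key}
\Big(\sum_{j\le k}\lambda_j(M)\Big)\int\frac{d\gamma}{\lambda_k(B)+\delta}\le Ck^{2/3}n^{1/3}.
\end{equation}
Note that $\lambda_k(B)=1-\lambda_{n-k+1}(D^2\varphi)$, and that \eqref{eq:hyp} implies \eqref{eq:harm} by Jensen's inequality. Thus the theorem follows by letting $\delta\downarrow0$ in \eqref{eq:key} and applying Lemma \ref{lem:coupling} to the span of the first $k$ eigenvectors of $M$.

Suppose first that $\mu$ is regular. By \eqref{eq:super}, the pair $U=B+\delta\Id$, $Y=B$ satisfies \eqref{eq:UY}. The matrix $M^{1/2}\ov KM^{1/2}$ has the same eigenvalues as $\ov K^{1/2}M\ov K^{1/2}$, so they satisfy $\sigma_j\le C(n/j)^{1/3}$. Take an orthonormal basis of its eigenvectors and discard those with $\sigma_j=0$, which span $\ker M$. Let $E_0$ be the span of those with $j\le k$, and for $l\ge1$ let $E_l$ be the span of those with $2^{l-1}k<j\le2^lk$. For each nontrivial $E_l$ set
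\[
J_l=M^{1/2}|_{E_l},\qquad K^{(l)}=J_l^tKJ_l .
\]
Then $J_l$ is injective and $\sum_lJ_lJ_l^t=M$. The eigenvalues of $\int K^{(l)}$ are the $\sigma_j$ of the $l$-th group. In particular $\int\tr K^{(0)}\le Ck^{2/3}n^{1/3}$. For $l\ge1$, the inverse of $K^{(l)}$ is a supersolution by Lemma \ref{lem:basic}(ii). Normalizing it and using Lemma \ref{lem:neg}, we get
\[
\int\big(\tr\,(K^{(l)})^4\big)^{1/4}\le C\Big(\frac n{2^lk}\Big)^{1/3}(2^lk)^{1/4}.
\]
Let $\Pi(x)$ be the projection onto the span of the first $k$ eigenvectors of $U(x)$. Then $K^{1/2}\Pi K^{1/2}\ge\Pi/\lambda_k(U)$. By Ky Fan's principle and H\"older's inequality for traces, at every point
\[
\frac{\sum_{j\le k}\lambda_j(M)}{\lambda_k(U)}\le\sum_l\tr\big(\Pi\,K^{1/2}J_lJ_l^tK^{1/2}\big)\le\tr K^{(0)}+k^{3/4}\sum_{l\ge1}\big(\tr\,(K^{(l)})^4\big)^{1/4}.
\]
The integral of the right side is at most $Ck^{2/3}n^{1/3}\sum_{l\ge0}2^{-l/12}$. This proves \eqref{eq:key} for regular $\mu$. For later use, integrating \eqref{eq:super} and using Lemma \ref{lem:basic}(i) also gives
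\begin{equation}\label{eq:H1}
\|\n B\|^2\le\int\tr\Gamma(B)\le2n .
\end{equation}

For general $\mu$, let $\mu^t$ be the law of $e^{-t}X+\sqrt{1-e^{-2t}}\,Z$, where $X\sim\mu$ and $Z\sim\gamma$ are independent. This measure is $1$-log-concave by \cite[Theorem 4.3]{BL}. It is regular, since its potential is smooth with Hessian at most $(1-e^{-2t})^{-1}\Id$. As $t\to0$ we have $\mu^t\to\mu$ in $W_2$, so the Brenier maps converge in $L^2(\gamma)$ by the stability of optimal transport \cite[Corollary 5.23]{Vi} and Theorem \ref{thm:caf}. The corresponding matrices $B^t$ are uniformly bounded and satisfy \eqref{eq:H1}. By Rellich's theorem $B^t\to B$ in $L^2(\gamma)$. Hence \eqref{eq:key} and \eqref{eq:H1} hold for $\mu$.
\end{proof}

\section{Proof of Theorem \ref{thm:opt}}

The examples are small perturbations of an anisotropic Gaussian. Let $n=d+m$ and $x=(z,y)\in\R^d\times\R^m$. Given $\theta_1,\dots,\theta_m>1$, set $a_i=1/\theta_i$ and
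\[
A_0=\diag(\Id_d,a_1,\dots,a_m),\qquad L_0=\Delta_z-z\cdot\n_z+\sum_i\theta_i(\partial_{y_i}^2-y_i\partial_{y_i}).
\]
By a Hermite monomial we mean a product of one-dimensional Hermite polynomials in the variables $y_i$. Let $f_1,\dots,f_d$ be functions of $y$ such that the nonzero ones are multiples of distinct Hermite monomials of degree $2$ or $3$. Write $L_0f_i=-\omega_if_i$ and $r_i=e^{-\omega_i}\|f_i\|$, and put $f_\zeta=\sum_i\zeta_if_i$ for $\zeta\in\R^d$. We define two nonnegative $d\times d$ matrices, whose entries are polynomials in $y$, by
\begin{equation}\label{eq:R}
\begin{gathered}
\cR[\zeta]=|\n f_\zeta|^2+\sum_{i,j}\theta_i\theta_j(\partial_{ij}f_\zeta)^2+\sum_i\frac{\big((1+a_i-L_0)\partial_if_\zeta\big)^2}{1-a_i^2},\\
H=(2-L_0)^{-1}\cR=\int_0^\infty e^{-2t}e^{tL_0}\cR\,dt .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:constr}
For small $s>0$ there are $1$-log-concave measures $\mu_s$ with the following properties as $s\to0$.
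\begin{itemize}
\item[(a)] If $B_{zz}$ is the upper left $d\times d$ block of the matrix $B$ associated with $\mu_s$, then $s^{-2}B_{zz}\to H$ in $L^1(\gamma)$.
\item[(b)] For $k\le d$,
\[
\liminf_{s\to0}\ \frac1s\inf_{\nu\in\cG_k}W_1(\mu_s,\nu)\ge c\,\Big(\min_{\#I=k}\sum_{i\in I}r_i^2\Big)^{1/2}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
In this proof $O(s^j)$ is a quantity bounded by $C's^j|\log s|^{C'}$, where $C'$ may depend on $n$, $\theta$ and $f$. We write $O(s^\infty)$ if this holds for every $j$.

\smallskip\noindent
\emph{Step 1: construction.} Let $R=|\log s|$, and fix $\chi\in C_c^\infty(\R^n)$ equal to $1$ near the closed unit ball. Define
\[
\tilde\varphi(x)=\frac12A_0[x]-\chi(x/R)\Big(s\,z\cdot f(y)+\frac{s^2}2\big(H(y)+\sqrt s\Id\big)[z]\Big).
\]
We use a tilde for the objects associated with $\tilde\varphi$. Since $\tilde A=A_0+O(s)$ on $\R^n$, the map $\tilde T=\n\tilde\varphi$ is a smooth diffeomorphism. Write $\tilde T_\#\gamma=e^{-\tilde V}dx$. The identity \eqref{eq:identity} uses only the Monge--Amp\`ere equation, so
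\[
\tilde A\big(D^2\tilde V(\tilde T)-\Id\big)\tilde A=\mathcal D:=(2-\tilde L)\tilde B-\tilde B^2-\tilde Q .
\]
We check that $\mathcal D\ge0$ on $\{|x|\le R\}$. There, together with two derivatives,
\[
\tilde B_{zz}=s^2(H+\sqrt s\Id),\qquad\tilde B_{yz}\zeta=s\n f_\zeta+O(s^2),\qquad\tilde B_{yy}=\diag(1-a_i)+O(s).
\]
Since $\n\tilde V(\tilde T)=\tilde A^{-1}(x+\n\log\det\tilde A)$, the coefficients of $\tilde L$ differ from those of $L_0$ by $O(s)$. Moreover $\tilde Q=O(s^2)$, and
\[
\tilde Q_{zz}[\zeta]=s^2\sum_{i,j}\theta_i\theta_j(\partial_{ij}f_\zeta)^2+O(s^3),\qquad(\tilde B^2)_{zz}[\zeta]=s^2|\n f_\zeta|^2+O(s^3).
\]
Let $\Xi=\diag(1-a_i^2)$ and $(\mathcal M\zeta)_i=(1+a_i-L_0)\partial_if_\zeta$. Using \eqref{eq:R} we find
\[
\mathcal D_{yy}=\Xi+O(s),\qquad\mathcal D_{yz}=s\mathcal M+O(s^2),\qquad\mathcal D_{zz}=s^2\mathcal M^t\Xi^{-1}\mathcal M+2s^{5/2}\Id+O(s^3).
\]
The Schur complement of $\mathcal D_{yy}$ is $2s^{5/2}\Id+O(s^3)$, which is positive for small $s$.

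Let $\mathcal K$ be the centered ball of radius $\frac12R\min_ia_i$. Since $\tilde T=A_0x+O(s)$, we have $\tilde T^{-1}(\mathcal K)\subset\{|x|\le R\}$, so $D^2\tilde V\ge\Id$ on $\mathcal K$. We let $\mu_s$ be the normalized restriction of $\tilde T_\#\gamma$ to $\mathcal K$. This measure is $1$-log-concave, and $\tilde T_\#\gamma(\R^n\setminus\mathcal K)=O(s^\infty)$.

\smallskip\noindent
\emph{Step 2: proof of (a).} Let $T$ be the Brenier map of $\mu_s$. We compare it with $\tilde T$ by a standard duality argument (cf.\ \cite{Gi}). Take $X\sim\gamma$. Let $X'=\tilde T(X)$ if this point is in $\mathcal K$, and let $X'$ be an independent sample of $\mu_s$ otherwise. Then $X'\sim\mu_s$ and $\E|X'-\tilde T(X)|^2=O(s^\infty)$. The function $\mathcal C(x,x')=\tilde\varphi(x)+\tilde\varphi^*(x')-x\cdot x'$ is comparable to $|x'-\tilde T(x)|^2$, uniformly in $s$. The optimality of $T$ gives $\E\,\mathcal C(X,T(X))\le\E\,\mathcal C(X,X')$. Hence $\|T-\tilde T\|=O(s^\infty)$.

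Gaussian integration by parts gives $\|\n u\|^2\le\|u\|(\|D^2u\|^2+\|\n u\|^2)^{1/2}$. Applying this to the components of $T-\tilde T$ and using \eqref{eq:H1}, we get $\|B-\tilde B\|=O(s^\infty)$. This proves (a).

\smallskip\noindent
\emph{Step 3: proof of (b).} Let $\mu_0=N(0,A_0^2)$. Since $T=A_0x-s\n(z\cdot f)+O(s^2)$ in $L^2(\gamma)$, we have $W_1(\mu_s,\mu_0)\le C's$. A Taylor expansion and an integration by parts give
\begin{equation}\label{eq:expand}
\int u\,d\mu_s=\int u\,d\mu_0+s\int u(A_0x)\,h\,d\gamma+o(s),\qquad h=L_0(z\cdot f)=-\sum_i(1+\omega_i)z_if_i,
\end{equation}
uniformly over all $u$ with given bounds on $\n u$ and $D^2u$.

Suppose that $W_1(\mu_s,\nu_s)\le\beta s$ along a sequence $s\to0$, with $\nu_s=\gamma_{p_s,E_s}\otimes\nu_s'\in\cG_k$. For a measure $\sigma$ set $\mathcal T_s\sigma=\gamma_{p_s,E_s}\otimes(\pi_{E_s^\perp})_\#\sigma$. The map $\mathcal T_s$ does not increase $W_1$ and fixes $\nu_s$. Therefore
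\[
W_1(\mu_s,\mathcal T_s\mu_s)\le2\beta s,\qquad W_1(\mu_0,\mathcal T_s\mu_0)\le(2\beta+2C')s .
\]
The last two measures are Gaussian. Looking at one-dimensional marginals, we see that their means and covariances differ by at most a constant times $s$. Along a subsequence the difference quotients of these parameters converge, and $E_s\to E$. It follows that $p_s\to0$ and that $A_0$ is the identity on $E$, so $E\subset\R^d\times\{0\}$. It also follows that there is a polynomial $q$ of degree at most $2$ such that
\[
\frac1s\int u\,d(\mathcal T_s\mu_0-\mu_0)\to\int u(A_0x)\,q\,d\gamma\qquad\text{for all Lipschitz }u .
\]
Let $\E_E$ denote Gaussian averaging in the variables of $E$. Let $u$ be $1$-Lipschitz with bounded Hessian. Then $\int u\,d\mathcal T_s\mu_s=\int u_s\,d\mu_s$, where $u_s(x)=\int u(x'+\pi_{E_s^\perp}x)\,d\gamma_{p_s,E_s}(x')$ obeys the same bounds as $u$ and converges to $\E_Eu$. Applying \eqref{eq:expand} to $u$ and to $u_s$, we obtain
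\begin{equation}\label{eq:limit}
2\beta\ge\lim_{s\to0}\frac1s\int u\,d(\mu_s-\mathcal T_s\mu_s)=\int u(A_0x)\,\Phi\,d\gamma,\qquad\Phi=h-\E_Eh-q .
\end{equation}
Choose $u(A_0x)=e^{L_0}\vartheta(x)$ with $\vartheta=\operatorname{sign}(e^{L_0}\Phi)$. By Mehler's formula $u$ has bounded Hessian, and it is $1$-Lipschitz because $\theta(e^{2\theta}-1)^{-1/2}\le1$ for $\theta\ge1$. So \eqref{eq:limit} reads $2\beta\ge\int|e^{L_0}\Phi|$. By hypercontractivity, the $L^1(\gamma)$ and $L^2(\gamma)$ norms of polynomials of degree at most $4$ are comparable with universal constants. Moreover
\[
e^{L_0}(h-\E_Eh)=-e^{L_0}\sum_i(1+\omega_i)(\pi_Ez)_i\,f_i
\]
is orthogonal to the polynomials of degree at most $2$. Thus
\[
\beta^2\ge c\,\|e^{L_0}(h-\E_Eh)\|^2=c\sum_i(\pi_E)_{ii}(1+\omega_i)^2e^{-2(1+\omega_i)}\|f_i\|^2\ge c\sum_i(\pi_E)_{ii}\,r_i^2 .
\]
The numbers $(\pi_E)_{ii}$, $i\le d$, lie in $[0,1]$ and add up to $k$. This proves (b).
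\end{proof}

To make $H$ have a small eigenvalue at most points, we need a function that shows Lemma \ref{lem:two} to be sharp.

\begin{lemma}\label{lem:extremal}
For every $N\ge1$ there is $\sigma:(1,\infty)\to\R$ with $|\sigma(\theta)|\le CN^{1/3}\theta^{-3}$ such that $g(t)=1+\int_1^\infty e^{-\theta t}\sigma(\theta)\,d\theta$ satisfies $\int_0^\infty e^{-2t}\big(g^2+(g')^2\big)\,dt\le CN^{-1/3}$.
\end{lemma}

\begin{proof}
On $\{\operatorname{Re}\zeta\ge0\}\setminus[2,\infty)$ let
\[
\Psi(\zeta)=\frac4{(1+\zeta)^2}\,N^{\frac1\pi\arcsin\frac\zeta2-\frac16}.
\]
Then $\Psi(1)=1$ and $|\Psi|\le4N^{1/3}|1+\zeta|^{-2}$. On the imaginary axis $|\Psi|=4N^{-1/6}|1+\zeta|^{-2}$. Define
\[
g(t)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{(1-\zeta)t}\,\frac{\Psi(\zeta)}{1-\zeta}\,d\zeta .
\]
The integral bound follows from Plancherel's theorem. For $t\ge0$ we move the contour to the right, onto the two sides of the slit. The pole at $\zeta=1$ contributes $1$. The slit contributes $\int_1^\infty e^{-\theta t}\sigma(\theta)\,d\theta$, with $\sigma(\theta)=-\operatorname{Im}\Psi(1+\theta+i0)/(\pi\theta)$.
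\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
By interlacing, $\lambda_k(B)\le\lambda_k(B_{zz})$ for $k\le d$. So Proposition \ref{prop:constr}(a) gives
\begin{equation}\label{eq:deficit}
\int\lambda_k(B)\le s^2\Big(\int\lambda_k(H)+o(1)\Big).
\end{equation}
We make two different choices of $\theta$ and $f$.

\smallskip\noindent
\emph{Case 1: $k\le n/8$.} Let $N=\lfloor n/(4k)\rfloor-1\ge1$. We first build one block, with variables $z_0,\dots,z_N$ and $w,y_1,\dots,y_N$. The variable $w$ has $\theta=2$, and the parameters $\theta_i$ of the $y_i$ will be chosen at random. Set
\[
f_0=w^2-1,\qquad f_i=e^{\theta_i}(w^2-1)\,y_i\quad(1\le i\le N).
\]
Then $\omega_0=4$ and $\omega_i=4+\theta_i$, so $r_i=\sqrt2\,e^{-4}$ for all $i\ge0$. For $\zeta\in\R^{N+1}$ put $\xi_i=e^{\theta_i}\zeta_i$, $\ell=\zeta_0+\sum\xi_iy_i$, and $\ell_1=\sum\theta_i\xi_iy_i$. Then $f_\zeta=(w^2-1)\ell$ and $L_0\ell=-\ell_1$, and \eqref{eq:R} gives
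\begin{equation}\label{eq:Rbound}
\cR[\zeta]\le C(1+w^4)\Big(\ell^2+\ell_1^2+\sum_i\frac{\theta_i^2}{\theta_i-1}\,\xi_i^2\Big).
\end{equation}
Let $\sigma$ and $g$ be as in Lemma \ref{lem:extremal}. Take the $\theta_i$ independent with density $\varrho(\theta)=(\pi\theta\sqrt{\theta-1})^{-1}$ on $(1,\infty)$, and set $b=\sigma/\varrho$. Then
\begin{equation}\label{eq:bmom}
\E\Big[\frac{\theta_1^3}{\theta_1-1}\,b(\theta_1)^2\Big]\le CN^{2/3}\int_1^\infty\frac{d\theta}{\theta^2\sqrt{\theta-1}}\le CN^{2/3}.
\end{equation}
We test $H$ on the vector field $v$ with $v_0=1$ and $v_i(y)=e^{-\theta_i}b(\theta_i)y_i/N$. Since $|v|\ge1$,
\[
\int\lambda_1(H)\le\int H[v]=\int_0^\infty e^{-2t}\,\E\,\cR(w,y^t)[v(y)]\,dt .
\]
Here, given $\theta$, the variable $w$ and the pairs $(y_i,y_i^t)$ are independent and Gaussian. All of $w,y_i,y_i^t$ are standard, and $\E\,y_iy_i^t=e^{-\theta_it}$. For this choice of $\zeta$,
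\[
\ell=1+\frac1N\sum_ib(\theta_i)\,y_iy_i^t,\qquad\ell_1=\frac1N\sum_i\theta_ib(\theta_i)\,y_iy_i^t .
\]
Now average over $\theta$ as well. The summands become independent and identically distributed, and $\ell$, $\ell_1$ have means $g(t)$, $-g'(t)$. By \eqref{eq:bmom} their variances are at most $CN^{-1/3}$, and so is the mean of the last sum in \eqref{eq:Rbound}. Hence, by Lemma \ref{lem:extremal}, some choice of the $\theta_i$ gives
\[
\int\lambda_1(H)\le CN^{-1/3}.
\]

Take $2k$ copies of this block in disjoint sets of variables. They use $4k(N+1)\le n$ variables. We regard the remaining ones as $y$-variables with $\theta=2$ on which $f$ does not depend. The matrix $H$ is block diagonal, with blocks $H^{(1)},\dots,H^{(2k)}$. The $k$-th smallest of $2k$ nonnegative numbers is at most $1/k$ times their sum, so
\[
\int\lambda_k(H)\le\frac1k\sum_j\int\lambda_1(H^{(j)})\le C(k/n)^{1/3}.
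\]
By \eqref{eq:deficit}, for small $s$ the measure $\mu_s$ satisfies \eqref{eq:hyp} with $\e=Cs^2(k/n)^{1/3}$. By Proposition \ref{prop:constr}(b), its $W_1$-distance from $\cG_k$ is at least $cs\sqrt k\ge c\,k^{1/3}n^{1/6}\sqrt\e$.

\smallskip\noindent
\emph{Case 2: $k>n/8$.} Take all $\theta_i=2$. For some $d'\le\min\{d,m(m+1)/2\}$, let $f_1,\dots,f_{d'}$ be distinct Hermite monomials of degree $2$ with $\|f_i\|=1$, and let the other $f_i$ vanish. Thus $r_i=e^{-4}$ for $i\le d'$. We can write $f_\zeta=(Z[y]-\tr Z)/\sqrt2$, where the symmetric $m\times m$ matrix $Z$ is linear in $\zeta$ and $|Z|\le|\zeta|$. By \eqref{eq:R}, $\cR[\zeta]\le C(|Zy|^2+|Z|^2)$. Since $e^{tL_0}|Zy|^2\le|Zy|^2+|Z|^2$, we obtain
\begin{equation}\label{eq:Hquad}
H[\zeta]\le C\big(|Zy|^2+|\zeta|^2\big),\qquad\text{and so}\qquad\int H\le C\Id .
\end{equation}

If $n-k\le5$, take $d=k$ and $d'=1$. Then $\int\lambda_k(H)\le\int\tr H\le C$, and the minimum in Proposition \ref{prop:constr}(b) equals $e^{-8}$.

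If $n-k\ge6$, take $m=\lfloor(n-k)/2\rfloor$, $d=n-m$, and $d'=\min\{d,m(m+1)/2\}$. For each $y$ the map $\zeta\mapsto Zy$ has a kernel of dimension at least $d-m\ge k$, so $\lambda_k(H)\le C$ by \eqref{eq:Hquad}. Any $k$ indices include at least
\[
k-(d-d')\ge\min\big\{k,\tfrac12(m-2)(m+1)\big\}\ge c\min\{k,(n-k)^2\}
\]
indices with $r_i=e^{-4}$.

In both situations $\mu_s$ satisfies \eqref{eq:hyp} with $\e=Cs^2$, and its $W_1$-distance from $\cG_k$ is at least $c\min\{\sqrt k,n-k\}\sqrt\e$. Since $\sqrt k\ge c\,k^{1/3}n^{1/6}$ in this case, the proof is complete.
\end{proof}

\begin{remark}
The measures $\mu_s$ have compact support. By the approximation at the end of the proof of Theorem \ref{thm:stab}, they can be replaced with measures whose potential is finite and smooth on $\R^n$.
\end{remark}

\section{Proof of Theorem \ref{thm:poin}}

\begin{proof}[Proof of Theorem \ref{thm:poin}]
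We begin as in \cite{DPF,CF}. Set $v_i=u_i\circ T$ and $\xi_i=\n u_i\circ T$, so that $\n v_i=A\xi_i$. The Gaussian Poincar\'e inequality gives
\[
1=\|v_i\|^2\le\|A\xi_i\|^2\le\|\xi_i\|^2\le1+\e .
\]
Since $B^2\le\Id-A^2$, we get $\|B\xi_i\|^2\le\e$. Expanding $v_i$ in Hermite polynomials, we also get $\|\n v_i-\ov{\n v_i}\|^2\le2(\|\n v_i\|^2-\|v_i\|^2)\le2\e$. As $\xi_i=\n v_i+B\xi_i$, it follows that
\[
\|\xi_i-\ov{\xi_i}\|\le(1+\sqrt2)\sqrt\e,\qquad\|B\ov{\xi_i}\|\le(2+\sqrt2)\sqrt\e .
\]
Thus the constant vectors $w_i=\ov{\xi_i}/\|\xi_i\|$ satisfy $1-|w_i|^2\le6\e$ and $M[w_i]\le12\e$. The fields $\xi_i$ are orthogonal in $L^2(\gamma)$, so Bessel's inequality gives $\Theta:=\sum_iw_i\otimes w_i\le\Id$. If $E$ is a $k$-dimensional subspace containing all the $w_i$, then $\Theta\le\pi_E$. Since $M\le\Id$,
\[
\tr M_E\le\tr(\Theta M)+\tr(\pi_E-\Theta)\le18k\e .
\]
Lemma \ref{lem:coupling} now gives $W_2(\mu,\nu)\le8\sqrt{k\e}$.

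For the converse we use the quadratic polynomials of Case 2 in the proof of Theorem \ref{thm:opt}, with $d=k$, $m=n-k$, and $d'=\min\{k,m(m+1)/2\}$. For $i\le k$, let $u_i$ be the coordinate $z_i$, centered and divided by its standard deviation under $\mu_s$. These functions have orthogonal gradients. By Proposition \ref{prop:constr}(a) and \eqref{eq:Hquad}, for small $s$ the standard deviation is at least
\[
\int z_iT_i\,d\gamma=1-\int B_{ii}\ge1-Cs^2 .
\]
So the assumptions hold with $\e=Cs^2$. By Proposition \ref{prop:constr}(b), the $W_1$-distance from $\mu_s$ to $\cG_k$ is at least $cs\sqrt{d'}\ge c\min\{\sqrt k,n-k\}\sqrt\e$.
\end{proof}

\end{document}
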